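\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title[Unimodular dissections of parallelepipeds]
{Unimodular dissections of 3-dimensional lattice parallelepipeds and zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every 3-dimensional lattice parallelepiped, and hence every 3-dimensional lattice zonotope, can be cut into unimodular tetrahedra with disjoint interiors. Previously these polytopes were known to have covers by unimodular tetrahedra that may overlap. Our tetrahedra are given by an explicit rule in terms of empty boxes. They need not meet face to face, so the question of Codenotti and Santos on unimodular triangulations is answered only in this weaker form.
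\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a lattice parallelogram of area $N$ and cut it into lattice triangles until no further cut is possible. By Pick's formula the result always consists of $2N$ triangles of area $1/2$.

In space this procedure fails, since a lattice tetrahedron with no lattice points other than its vertices can have arbitrarily large volume. Nevertheless we show that \emph{every lattice parallelepiped of volume $N$ in $\R^3$ can be cut into $6N$ lattice tetrahedra of volume $1/6$}; see Theorem~\ref{main} and Corollary~\ref{zonotopes}.

\medskip
\noindent\textbf{Triangulations, dissections and covers.}
A lattice simplex is \emph{unimodular} if its vertices form an affine basis of the lattice. A family of full-dimensional unimodular simplices whose union is a polytope $P$ is called
\begin{itemize}
\item a \emph{unimodular cover} of $P$;
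\item a \emph{unimodular binary cover}, if every generic point of $P$ lies in an odd number of them (see \cite{FZ});
\item a \emph{unimodular dissection}, if their interiors are disjoint;
\item a \emph{unimodular triangulation}, if any two meet in a common face.
\end{itemize}
Each property implies the preceding ones. For the surrounding hierarchy and its role in toric geometry and integer programming see \cite{HPPS,HH}.

Several positive results are known in dimension three. A.~Seb\H o \cite{Sebo} proved that every pointed rational cone has a unimodular triangulation by its Hilbert basis. For any lattice polytope $P$, the dilation $kP$ has a unimodular dissection for $k\ge2$ \cite[Section~4.1]{HPPS}, and a unimodular triangulation for $k=4$ and $k\ge6$ \cite{KS,SZ}. Without dilation the situation is unclear even for the simplest shapes.

\begin{problem}[Codenotti and Santos \cite{CS}]\label{CSproblem}
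Does every 3-dimensional lattice parallelepiped have a unimodular triangulation?
\end{problem}

M.~Beck et al.\ \cite[Question~4.1]{Beck} had asked whether there is at least a unimodular cover. G.~Codenotti and F.~Santos \cite{CS} proved that there is, and to our knowledge this is the best previous result on Problem~\ref{CSproblem}. Their proof repeatedly replaces a tetrahedron by smaller ones that protrude from it, and gives no control of the overlaps.

\medskip
\noindent\textbf{Complexes of minimal sets.}
Our main tool is the construction of H.~Scarf \cite{Scarf67}, which associates simplices to a finite set with several linear orders. It is close to the classical theory of relative minima of Voronoi and Minkowski. N.~Ivanov \cite{Ivanov} expressed it in terms of chains modulo $2$, and we use an oriented form of this. For a general set of points Scarf's simplices overlap; see the preface of \cite{Ivanov}.

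The case of a whole lattice, with orders defined by the facets of a simplex, is studied in \cite{Scarf85,BHS}. Recently F.~Xue \cite{Xue} used the orientation of this complex and the degree of its affine realization in a work on lattice coverings by tetrahedra. In that setting the cells need not be unimodular. We work instead with the lattice points of a parallelepiped, and with four orders of which two are opposite.

\medskip
\noindent\textbf{Summary of the results.}
\begin{itemize}
\item We attach an explicit 3-chain to every lattice parallelepiped and show that it has no negatively oriented cells (Proposition~\ref{sign}).
\item We deduce that its nondegenerate cells form a unimodular dissection (Theorem~\ref{main}). In particular, all 3-dimensional lattice zonotopes have unimodular dissections and unimodular binary covers (Corollary~\ref{zonotopes}).
\item We locate the faces along which the dissection can fail to be a triangulation (Proposition~\ref{faces}). Such failures do occur (Example~\ref{eleven}), so Problem~\ref{CSproblem} itself is not settled here.
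\end{itemize}

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{notions} contains the definitions. In Section~\ref{chains} we construct the chain and compute its homology class. In Section~\ref{theorem} we state and prove the dissection theorem. Section~\ref{flat} discusses degenerate cells and open questions.

\section{Definitions and notation}\label{notions}

After an affine change of coordinates we may assume that our parallelepiped is the cube $P=[0,1]^3$ and that the lattice $\Gamma\subset\R^3$ contains $\Z^3$. The coordinates are denoted by $x,y,z$. Put
$$X=\Gamma\cap P.$$

\subsection{Coordinates in general position}
Let $\xi,\eta,\zeta$ be linearly independent linear forms on $\R^3$. The \emph{box} of a nonempty finite set $A$ is
$$
B(A)=\Big\{p\in\R^3 \ \Big|\ \min_A f\le f(p)\le\max_A f\ \text{ for } f=\xi,\eta,\zeta\Big\}.
$$
We say that $A\subset\Gamma$ \emph{has an empty box} if $B(A)\cap\Gamma=A$.

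\begin{definition}\label{general}
The forms $\xi,\eta,\zeta$ are \emph{in general position} for $P$ if they define the same orientation as $x,y,z$ and the following conditions hold.
\begin{enumerate}
\item[(i)] Each of them is injective on $\Gamma$.
\item[(ii)] If $p,q\in X$ and $x(p)<x(q)$, then $\xi(p)<\xi(q)$. The same holds for the pairs $(y,\eta)$ and $(z,\zeta)$.
\item[(iii)] $B(X)\cap\Gamma=X$.
\end{enumerate}
\end{definition}

Such forms exist. Indeed, when $(\xi,\eta,\zeta)$ tends to $(x,y,z)$ the box $B(X)$ tends to $P$, while $\Gamma\setminus X$ is at a positive distance from $P$. So (ii) and (iii) hold near $(x,y,z)$. Condition (i) excludes only countably many planes in the space of forms. We fix forms in general position for the rest of the paper.

\subsection{Minimal tuples and cells}

\begin{definition}\label{minimal}
Let $f_0,\dots,f_k$ be injective real functions on $X$. A tuple $(p_0,\dots,p_k)$ of points of $X$ is \emph{minimal} for $(f_0,\dots,f_k)$ if
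\begin{enumerate}
\item[(i)] $f_i(p_j)<f_i(p_i)$ whenever $i\ne j$;
\item[(ii)] no point $p\in X$ satisfies $f_i(p)<f_i(p_i)$ for all $i$.
\end{enumerate}
\end{definition}

Set
$$(g_1,g_2,g_3,g_4)=(\eta,\zeta,-\eta,-\zeta),\qquad g_5=g_1.$$
The four coordinate systems $(\xi,g_j,g_{j+1})$ define the same orientation and the same boxes.

\begin{definition}\label{cell}
A \emph{cell of type $j$}, where $1\le j\le4$, is a tuple $(a,d,b,c)$ that is minimal for $(-\xi,\xi,g_j,g_{j+1})$. A cell is \emph{flat} if its four points are coplanar, and \emph{nondegenerate} otherwise.
\end{definition}

For instance, a cell of type $1$ is given by a region
$$\xi_1<\xi<\xi_2,\qquad \eta<\eta_0,\qquad \zeta<\zeta_0$$
that contains no points of $X$ and has a point of $X$ inside each of its four facets.

\begin{lemma}\label{emptybox}
Every cell has an empty box.
\end{lemma}

\begin{proof}
The box of a cell lies in $B(X)$, so all its lattice points belong to $X$. By injectivity, any such point outside the cell would satisfy all four strict inequalities of Definition~\ref{minimal}(ii).
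\end{proof}

\section{Construction of the fundamental chain}\label{chains}

In this section we show that the cells, counted with signs, cover $P$ once. We work with integer chains of oriented abstract simplices $[p_0,\dots,p_k]$ with vertices in $X$.

\subsection{The boundary formula}
Put
$$S(f_0,\dots,f_k)=\sum\,[p_0,\dots,p_k],$$
where the sum is over all tuples that are minimal for $(f_0,\dots,f_k)$. This expression is alternating in the functions. The chain $S(f)$ is the single point at which $f$ is smallest.

The next statement is Scarf's replacement rule \cite{Scarf67}, written with signs; compare \cite{Ivanov}.

\begin{proposition}\label{boundary}
For $k\ge1$ we have
\begin{equation}\label{eqboundary}
\partial S(f_0,\dots,f_k)+\sum_{i=0}^k(-1)^iS(f_0,\dots,\widehat{f_i},\dots,f_k)=0.
\end{equation}
\end{proposition}

\begin{proof}
Fix a $k$-element set $\tau\subset X$ that occurs in one of the terms. Let $q_i$ be the point of $\tau$ where $f_i$ is largest, and let $m_i=f_i(q_i)$. By Definition~\ref{minimal}(ii),
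\begin{equation}\label{tau}
\text{no $p\in X$ satisfies $f_i(p)<m_i$ for all $i=0,\dots,k$.}
\end{equation}
In particular every point of $\tau$ is one of the $q_i$. Hence there is exactly one pair $r<s$ with $q_r=q_s$. For $i\in\{r,s\}$ put
$$U_i=\{p\in X\mid f_j(p)<m_j\ \text{ for all } j\ne i\}.$$
These two sets are disjoint from $\tau$.

Suppose that $\tau$ is obtained from a minimal tuple $(p_0,\dots,p_k)$ by deleting $p_i$. Then the points $p_j=q_j$ with $j\ne i$ are distinct, so $i\in\{r,s\}$. Moreover, $p_i$ is the point of $U_i$ where $f_i$ is smallest. Conversely, let $i\in\{r,s\}$, let $U_i$ be nonempty, and let $p_i$ be this point. Then $f_i(p_i)>m_i$ by \eqref{tau} and injectivity, so we obtain a minimal tuple.

On the other hand, $\tau$ occurs in $S(f_0,\dots,\widehat{f_i},\dots,f_k)$ exactly when $i\in\{r,s\}$ and $U_i$ is empty.

Thus, whether or not $U_r$ and $U_s$ are empty, the contribution of $\tau$ to the left side of \eqref{eqboundary} is
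$$
(-1)^r[q_0,\dots,\widehat{q_r},\dots,q_k]+(-1)^s[q_0,\dots,\widehat{q_s},\dots,q_k].
$$
Since $q_r=q_s$, the two tuples differ by $s-r-1$ transpositions. So the terms cancel.
\end{proof}

\subsection{The homology class of the sum of the cells}
Consider the chain
$$C=\sum_{j=1}^4S(-\xi,\xi,g_j,g_{j+1}).$$

We regard abstract chains as singular chains in $P$ in the usual way. Namely, we fix an order on $X$ and send each simplex, with its vertices in increasing order, to the affine singular simplex with these vertices. This is a chain map, and it makes sense for affinely dependent vertices too.

Let $\mathcal F=\{\pm\xi,\pm\eta,\pm\zeta\}$. To each $f\in\mathcal F$ assign a facet $F_f$ of $P$ by
$$F_\xi=P\cap\{x=0\},\qquad F_{-\xi}=P\cap\{x=1\},$$
and similarly for $\eta$ and $\zeta$. The subsets of $\mathcal F$ containing no opposite pair form an octahedral 2-sphere $\Sigma$. For a nonempty face $\sigma$ of $\Sigma$ put
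$$U(\sigma)=\bigcup_{f\in\sigma}F_f\subset\partial P.$$
The facets in this union have a common vertex, so $U(\sigma)$ is contractible.

\begin{lemma}\label{carrier}
Let $\sigma=\{f_0,\dots,f_k\}$ be a face of $\Sigma$. Then every minimal tuple for $(f_0,\dots,f_k)$ lies in one of the facets $F_{f_i}$.
\end{lemma}

\begin{proof}
Let $o\in X$ be a common vertex of these facets, and let $(p_0,\dots,p_k)$ be minimal. By Definition~\ref{minimal} there is an $i$ such that $f_i(o)\ge f_i(p_i)\ge f_i(p_j)$ for all $j$. By Definition~\ref{general}(ii), every point $p\in X$ outside $F_{f_i}$ has $f_i(p)>f_i(o)$. Hence all $p_j$ lie in $F_{f_i}$.
\end{proof}

\begin{proposition}\label{degree}
Every triangle occurring in $\partial C$ lies in a facet of $P$, and $C$ represents a generator of $H_3(P,\partial P)\cong\Z$.
\end{proposition}

\begin{proof}
By Proposition~\ref{boundary}, the rule
$$\Phi[f_0,\dots,f_k]=(-1)^kS(f_0,\dots,f_k)$$
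defines a chain map on the full simplex with vertex set $\mathcal F$. It sends vertices to points, so it preserves the augmentation. We have $C=-\Phi(O)$, where
$$
O=\sum_{j=1}^4[-\xi,\xi,g_j,g_{j+1}],\qquad
\partial O=\sum_{j=1}^4\big([\xi,g_j,g_{j+1}]-[-\xi,g_j,g_{j+1}]\big).
$$
The chain $\partial O$ is a fundamental cycle of $\Sigma$. The first assertion now follows from $\partial C=-\Phi(\partial O)$ and Lemma~\ref{carrier}.

Realize $\Sigma$ as the boundary of an octahedron by placing each vertex $f$ at the center of $F_f$. The radial projection $h\colon\Sigma\to\partial P$ from the center of $P$ is a homeomorphism, and $h(\sigma)\subset U(\sigma)$ for every face $\sigma$. By Lemma~\ref{carrier}, the chain $\Phi(\sigma)$ also lies in $U(\sigma)$.

We apply the acyclic carrier theorem \cite[\S13]{Munkres}. It states that two augmentation-preserving chain maps are chain homotopic if both send every simplex $\sigma$ into an acyclic set $U(\sigma)$, where $U(\sigma')\subset U(\sigma)$ for $\sigma'\subset\sigma$. Therefore $\Phi(\partial O)$ is homologous in $\partial P$ to the image of $\partial O$ under $h$. So $\partial C$ generates $H_2(\partial P)$. Finally, the boundary map $H_3(P,\partial P)\to H_2(\partial P)$ is an isomorphism.
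\end{proof}

\section{Theorem on unimodular dissections}\label{theorem}

\subsection{Statement and plan of the proof}

\begin{theorem}[Dissection of a parallelepiped]\label{main}
Let $P$ be a 3-dimensional lattice parallelepiped. For every choice of forms in general position, the convex hulls of the nondegenerate cells are unimodular tetrahedra. Their interiors are disjoint and their union is $P$.
\end{theorem}

A \emph{lattice zonotope} is a Minkowski sum of finitely many lattice segments.

\begin{corollary}\label{zonotopes}
Every 3-dimensional lattice zonotope has a unimodular dissection, and hence a unimodular binary cover.
\end{corollary}

\begin{proof}
By a theorem of G.~Shephard \cite{Shephard}, a 3-dimensional zonotope $\sum_i[0,v_i]$ is tiled by parallelepipeds spanned by independent triples of the $v_i$, each translated by a sum of some of the $v_i$. These are lattice parallelepipeds. Apply Theorem~\ref{main} to each of them.
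\end{proof}

In view of Proposition~\ref{degree}, two local facts remain to be proved. In Subsection~\ref{volumes} we show that nondegenerate cells are unimodular. In Subsection~\ref{orientations} we show that they all have the same orientation, so that no cancellation takes place in $C$. Both facts come from the emptiness of boxes. We put them together in Subsection~\ref{end}.

\subsection{Volumes of the cells}\label{volumes}

We use the theorem of G.~White \cite{White}: a lattice tetrahedron containing no lattice points other than its vertices can be written, in suitable affine lattice coordinates, as the convex hull of
\begin{equation}\label{white}
p_1=(0,0,0),\quad p_2=(1,0,0),\quad p_3=(0,0,1),\quad p_4=(m,q,1),
\end{equation}
where $q\ge1$ and $\gcd(m,q)=1$.

The next proposition is in essence Lemmas~2.2 and~2.3 of Codenotti and Santos \cite{CS}. We recall their argument.

\begin{proposition}\label{unimodular}
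If four affinely independent lattice points have an empty box, then they span a unimodular tetrahedron.
\end{proposition}

\begin{proof}
Denote the points by $p_1,\dots,p_4$ and put
$$p_i'=\tfrac12(p_1+p_2+p_3+p_4)-p_i.$$
Let a linear form take the values $v_1\le v_2\le v_3\le v_4$ at the given points, in some order. Its values at the points $p_i'$ are then
$$
\frac{v_1+v_4}{2}\pm\frac{v_3-v_2}{2}
\qquad\text{and}\qquad
\frac{v_2+v_3}{2}\pm\frac{v_4-v_1}{2}.
$$
The first two numbers lie in $[v_1,v_4]$, and so does at least one of the last two. Thus each of $\xi,\eta,\zeta$ excludes at most one $p_i'$, and some $p_i'$ lies in the box.

White's theorem applies to the tetrahedron, since it is contained in the box. The two horizontal edges in \eqref{white} are primitive and lie in consecutive lattice planes, so their roles can be exchanged. We may therefore assume that the points are as in \eqref{white} and that $p_3'$ or $p_4'$ lies in the box.

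Suppose $q\ge2$. We have $p_3'=\big(\frac{m+1}{2},\frac q2,0\big)$. So the triangle $p_1p_2p_3'$ contains the points $(u,1,0)$ with
$$\frac{m+1}{q}\le u\le\frac{m+q-1}{q}.$$
Since $q$ does not divide $m$, one of these values of $u$ is an integer. The triangle $p_1p_2p_4'$ is the image of $p_1p_2p_3'$ under $p\mapsto p_1+p_2-p$, so it contains the lattice point $(1-u,-1,0)$. One of the two triangles lies in the box, which is therefore not empty. This contradiction gives $q=1$.
\end{proof}

\subsection{Orientations of the cells}\label{orientations}

\begin{proposition}\label{sign}
Every cell $(a,d,b,c)$ satisfies
$$\det(d-a,\,b-a,\,c-a)\ge0.$$
\end{proposition}

\begin{proof}
We may assume that the cell has type $1$; for the other types use the coordinates $(\xi,g_j,g_{j+1})$. We show that if the determinant is negative, then some three points of the cell can be completed to a parallelogram inside the box.

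\smallskip
\noindent\textit{Notation.}
Introduce the affine functions
$$
T(p)=\frac{\xi(p)-\xi(a)}{\xi(d)-\xi(a)},\qquad
Y(p)=\eta(b)-\eta(p),\qquad Z(p)=\zeta(c)-\zeta(p).
$$
In the coordinates $(T,Y,Z)$ we have
$$
a=(0,Y_a,Z_a),\quad d=(1,Y_d,Z_d),\quad b=(s,0,Z_b),\quad c=(t,Y_c,0).
$$
Here $s$ and $t$ are distinct numbers in $(0,1)$, and $Y_a,Y_c,Y_d,Z_a,Z_b,Z_d$ are positive. The box of the cell is
$$
[0,1]\times\big[0,\max(Y_a,Y_c,Y_d)\big]\times\big[0,\max(Z_a,Z_b,Z_d)\big].
$$
For $0\le u\le1$ put
$$\bar Y(u)=(1-u)Y_a+uY_d,\qquad \bar Z(u)=(1-u)Z_a+uZ_d,$$
and set
$$\alpha=\bar Y(t)-Y_c,\qquad \beta=\bar Z(s)-Z_b.$$
Subtracting $s(d-a)$ from $b-a$ and $t(d-a)$ from $c-a$, we see that the determinant is a positive multiple of $\bar Y(s)\bar Z(t)-\alpha\beta$. Assume that it is negative, that is,
\begin{equation}\label{negative}
\alpha\beta>\bar Y(s)\bar Z(t)>0.
\end{equation}

This setting has two symmetries.
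\begin{enumerate}
\item[(A)] Exchange $a$ with $d$ and replace $T$ by $1-T$. This preserves each of the numbers $\alpha$, $\beta$, $\bar Y(s)$, $\bar Z(t)$.
\item[(B)] Exchange $b$ with $c$ and $Y$ with $Z$. This exchanges $s$ with $t$, $\alpha$ with $\beta$, and $\bar Y(s)$ with $\bar Z(t)$.
\end{enumerate}

\smallskip
\noindent\textbf{The case $\alpha,\beta>0$.}
By \eqref{negative}, either $\alpha>\bar Y(s)$ or $\beta>\bar Z(t)$. Using (B), assume the former. Using (A), assume also that $s<t$. Then
$$0<Y_c<\bar Y(t)-\bar Y(s)=(t-s)(Y_d-Y_a),$$
and hence $Y_a+Y_c<Y_d$.

We claim that $Z_b\le Z_a$. Otherwise
$$\beta<\bar Z(s)-Z_a=s(Z_d-Z_a)<\frac st\,\bar Z(t).$$
The function $\bar Y(u)/u=Y_a/u+Y_d-Y_a$ is decreasing, so we also have
$$\alpha<\bar Y(t)<\frac ts\,\bar Y(s).$$
The product of these two estimates contradicts \eqref{negative}, which proves the claim.

Consequently the box contains the lattice point
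$$a+c-b=(t-s,\ Y_a+Y_c,\ Z_a-Z_b).$$

\smallskip
\noindent\textbf{The case $\alpha,\beta<0$.}
Using (A), assume that $s+t\le1$. This condition is preserved by (B). If $Y_c\ge Y_a$ and $Z_b\ge Z_a$, then the box contains the lattice point
$$b+c-a=(s+t,\ Y_c-Y_a,\ Z_b-Z_a).$$

Otherwise, using (B), assume that $Y_c<Y_a$. Since $\alpha<0$, we have $\bar Y(t)<Y_c<Y_a$. Therefore $\delta=Y_a-Y_d$ is positive and $Y_d<Y_c<Y_a$. Moreover,
$$|\alpha|<Y_a-\bar Y(t)=t\delta,\qquad \bar Y(s)>(1-s)\delta.$$
So \eqref{negative} gives $|\beta|>\frac{1-s}{t}\bar Z(t)$, and we obtain
$$
Z_b=\bar Z(s)+|\beta|>\bar Z(s)+\frac{1-s}{t}\,\bar Z(t)
=\frac{1-s}{t}\,Z_a+Z_d\ge Z_a+Z_d.
$$
Consequently the box contains the lattice point
$$a+d-c=(1-t,\ Y_a+Y_d-Y_c,\ Z_a+Z_d).$$

\smallskip
By assumption $a,b,c,d$ are affinely independent. So in every case the point that we have found differs from all four of them. This contradicts Lemma~\ref{emptybox}.
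\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{end}

The nondegenerate cells are unimodular by Lemma~\ref{emptybox} and Proposition~\ref{unimodular}.

Call an interior point $u$ of $P$ \emph{generic} if it does not lie in the affine hull of any three points of $X$. For such $u$ the natural map
$$H_3(P,\partial P)\longrightarrow H_3(P,P\setminus\{u\})\cong\Z$$
is an isomorphism. It sends the class of $C$ to the number of cells whose convex hulls contain $u$, each counted with the sign of its determinant. By Proposition~\ref{degree} this number is $\pm1$. Flat cells do not contain $u$, and by Proposition~\ref{sign} all other cells have positive sign. Hence $u$ lies in exactly one cell.

Generic points are dense in $P$. The union of the nondegenerate cells is closed, so it equals $P$. If two of them had a common interior point, they would have a common generic point, which is impossible. \qed

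\section{Remarks on flat cells}\label{flat}

Flat cells have no volume, but they affect the way the tetrahedra meet.

\begin{proposition}\label{faces}
\textup{(i)} Every flat cell $(a,d,b,c)$ is a fundamental parallelogram of the lattice in its plane, with $a+d=b+c$.

\textup{(ii)} Every triangular face of a tetrahedron of the dissection lies in $\partial P$, or is a face of a second tetrahedron of the dissection, or is half of a flat cell.
\end{proposition}

\begin{proof}
(i) Each of the four points is the unique maximum of a linear form on the cell, so they are the vertices of a convex quadrilateral. By Lemma~\ref{emptybox} it contains no other lattice points. By Pick's formula any three of its vertices span a unimodular triangle. Thus each diagonal bisects the area, and the quadrilateral is a fundamental parallelogram. The minimum $a$ and the maximum $d$ of $\xi$ are opposite vertices.

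(ii) A face that does not lie in $\partial P$ has coefficient zero in $\partial C$, by Proposition~\ref{degree}. Hence its vertices belong to another cell, which is either nondegenerate or flat.
\end{proof}

\begin{example}\label{eleven}
For convenience rescale the cube to $P=[0,11]^3$, and let
$$\Gamma=\Z(1,5,3)+11\Z^3.$$
This lattice has determinant $121$. The set $X$ consists of the eight vertices of $P$ and the points
$$
\begin{array}{llll}
p_1=(1,5,3),& p_2=(2,10,6),& p_3=(3,4,9),& p_4=(4,9,1),\\
p_5=(5,3,4),& p_6=(6,8,7),& p_7=(7,2,10),& p_8=(8,7,2),\\
p_9=(9,1,5),& p_{10}=(10,6,8).&&
\end{array}
$$
Put $p_0=(0,0,0)$. For any forms in general position, the following are cells of type $1$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
cell & region free of points of $X$ & determinant\\
\hline
$(p_1,p_8,p_4,p_5)$ & $1<x<8,\ \ y<9,\ \ z<4$ & $0$\\
$(p_0,p_8,p_4,p_1)$ & $0<x<8,\ \ y<9,\ \ z<3$ & $121$\\
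$(p_1,p_5,p_4,p_3)$ & $1<x<5,\ \ y<9,\ \ z<9$ & $121$\\
\hline
\end{tabular}
\end{center}
The first cell is flat. Its diagonal $p_1p_8$ is an edge of the second cell, and its diagonal $p_4p_5$ is an edge of the third. These edges cross, so the dissection is not a triangulation. Of course, this does not show that $P$ has no unimodular triangulation.
\end{example}

A positive answer to the next question would solve Problem~\ref{CSproblem}, by Proposition~\ref{unimodular}.

\begin{problem}
Does every 3-dimensional lattice parallelepiped have a lattice triangulation in which all tetrahedra have empty boxes, for some forms in general position?
\end{problem}

Finally, Proposition~\ref{unimodular} does not extend to $\R^4$. Any lattice tetrahedron with no other lattice points can be placed there as the convex hull of the four unit vectors. If the adjacent lattice hyperplanes are far enough away, its box is empty, whatever its normalized volume. So our argument leaves open the following question, whose version for covers is posed in \cite{CS}.

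\begin{problem}
Does every lattice parallelepiped of dimension at least four have a unimodular dissection?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHS}
I.~B\'ar\'any, R.~Howe, H.~E.~Scarf,
\emph{The complex of maximal lattice free simplices},
Math. Programming \textbf{66} (1994), 273--281.

\bibitem{Beck}
M.~Beck, C.~Haase, A.~Higashitani, J.~Hofscheier, K.~Jochemko, L.~Katth\"an, M.~Micha{\l}ek,
\emph{Smooth centrally symmetric polytopes in dimension 3 are IDP},
arXiv:1802.01046.

\bibitem{CS}
G.~Codenotti, F.~Santos,
\emph{Unimodular covers of 3-dimensional parallelepipeds and Cayley sums},
arXiv:1907.12312.

\bibitem{FZ}
R.~T.~Firla, G.~M.~Ziegler,
\emph{Hilbert bases, unimodular triangulations, and binary covers of rational polyhedral cones},
Discrete Comput. Geom. \textbf{21} (1999), 205--216.

\bibitem{HH}
C.~Haase, K.~Huang,
\emph{Smooth 3-polytopes},
arXiv:2612.37894.

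\bibitem{HPPS}
C.~Haase, A.~Paffenholz, L.~C.~Piechnik, F.~Santos,
\emph{Existence of unimodular triangulations --- positive results},
Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem{Ivanov}
N.~V.~Ivanov,
\emph{Scarf's theorems, simplices, and oriented matroids},
arXiv:2207.10832.

\bibitem{KS}
J.-M.~Kantor, K.~S.~Sarkaria,
\emph{On primitive subdivisions of an elementary tetrahedron},
Pacific J. Math. \textbf{211} (2003), 123--155.

\bibitem{Munkres}
J.~R.~Munkres,
\emph{Elements of Algebraic Topology},
Addison-Wesley, 1984.

\bibitem{SZ}
F.~Santos, G.~M.~Ziegler,
\emph{Unimodular triangulations of dilated 3-polytopes},
arXiv:1304.7296.

\bibitem{Scarf67}
H.~E.~Scarf,
\emph{The approximation of fixed points of a continuous mapping},
SIAM J. Appl. Math. \textbf{15} (1967), 1328--1343.

\bibitem{Scarf85}
H.~E.~Scarf,
\emph{Integral polyhedra in three space},
Math. Oper. Res. \textbf{10} (1985), 403--438.

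\bibitem{Sebo}
A.~Seb\H o,
\emph{Hilbert bases, Carath\'eodory's theorem and combinatorial optimization},
Proc. IPCO, University of Waterloo Press, 1990, 431--455.

\bibitem{Shephard}
G.~C.~Shephard,
\emph{Combinatorial properties of associated zonotopes},
Canad. J. Math. \textbf{26} (1974), 302--321.

\bibitem{White}
G.~K.~White,
\emph{Lattice tetrahedra},
Canad. J. Math. \textbf{16} (1964), 389--396.

\bibitem{Xue}
F.~Xue,
\emph{A criterion for lattice coverings and the lattice covering density of a tetrahedron},
arXiv:2611.40050.

\end{thebibliography}

\end{document}
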